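\documentclass[10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts,a4wide,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\d{\,\mathrm{d}}
\def\e{\varepsilon}
\def\mm{\mathfrak{m}}
\def\mat{\mathbb{A}}
\def\BB{\mathbb{B}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\MM{\mathbb{M}^{n\times n}}
\def\vv{\mathrm{v}}
\def\sym{\mathrm{sym}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt \vrule height .5pt width 6pt depth 0pt}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of the integral representation on $BD$]{A short proof of the integral representation of variational functionals on $BD$}
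\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the integral representation theorem of Caroccia, Focardi and Van Goethem for variational functionals on the space of functions with Bounded Deformation. The Cantor part of the energy is identified by comparing a map with its mollification, without tangent measures, rigidity results or iterated blow-ups. The argument also shows that continuity of the energy under infinitesimal rotations can be dropped from the assumptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In small strain plasticity the stored energy grows linearly with the symmetric gradient of the displacement $u$, so that strains with bounded energy may concentrate on Lebesgue negligible sets. The natural energy space is therefore $BD(\Omega)$, which consists of the integrable vector fields such that $Eu=\frac12(Du+Du^t)$ is a finite measure (see \cite{Temam,ACD}). This measure has a volume part, a jump part and a Cantor part $E^cu$. Relaxation and $\Gamma$-convergence produce functionals $\F$ on $BD(\Omega)$ of which only abstract properties are known at first, and one wants to write them as sums of three corresponding integrals.

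For functionals on $BV$ this is achieved by the global method for relaxation of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}, which Ebobisse and Toader \cite{ET} adapted to the volume and jump terms in $BD$. The Cantor term was identified by Caroccia, Focardi and Van Goethem \cite[Theorem~2.3]{CFVG}: under the assumptions (H1)--(H5) recalled below, its density is the recession function $f^\infty$ of the volume density $f$. Their starting point is the theorem of De Philippis and Rindler \cite{DPR16}, by which the polar of $E^cu$ has the form $a\odot b$. The difficulty is that a blow-up of $u$ may be singular in both directions $a$ and $b$. In \cite{CFVG} the blow-ups are classified through a rigidity theorem \cite{DPR20}. One direction is then made affine by a second blow-up, following \cite{DPR17}, and the other is controlled on thin parallelepipeds. The rigid motions subtracted in the process have to be estimated, and their effect on the energy is absorbed by (H5). This scheme has been refined in \cite{CVG}, and its outcome is used by Dal Maso and Donati \cite{DMD} to treat the Cantor term in homogenization problems. The extension of the global method to $\mathbb{C}$-elliptic operators in \cite{DEZ} concerns the volume and jump terms.

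Here we prove the theorem of \cite{CFVG} without taking any blow-up limit at Cantor points. Let us outline the idea. On a small cube $Q$ around such a point, $Eu$ is close to $(a\odot b)|Eu|$. Let $u_\e$ be the mollification of $u$ at a scale which is a small fixed fraction of the side of $Q$. Then $u_\e$ has almost the same trace as $u$, and its strain is close to $\gamma\,a\odot b$, where $\gamma\geq0$ is a bounded function with $\int_Q\gamma\d x\approx|Eu|(Q)$. Since $u$ almost minimizes $\F$ on small cubes, the competitor $u_\e$ gives the upper bound. For the lower bound we take $t\geq\sup\gamma$ and an affine map $\ell$ with gradient $t\,b\otimes a$, and we use
\begin{equation}\label{e:idea}
w:=\ell+u-u_\e
\end{equation}
as a competitor for $\ell$. The singular part of its energy is essentially that of $u$, because $w-u$ is smooth and small. The absolutely continuous part of its strain is close to $(t-\gamma)\,a\odot b$, a \emph{nonnegative} multiple of $a\odot b$. Hence, up to small errors,
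\[
f^\infty(a\odot b)\,t\,\L^n(Q)\leq\F(w,Q)\leq f^\infty(a\odot b)\int_Q(t-\gamma)\d x+\F(u,Q),
\]
and the terms containing $t$ cancel.

Rigid motions drop out of the difference $u-u_\e$, so they never have to be estimated. As a result, the representation holds under (H1)--(H4) alone, and (H5) serves only to show that $f$ does not depend on the skew-symmetric part of the gradient. This settles the problem left open in \cite[Section~7]{CFVG}.

Besides textbook measure theory and the classical theory of $BD$, the only result we quote is the theorem of \cite{DPR16}, which is an external input in \cite{CFVG} as well. Everything else is proved, although several ingredients are not new. Lemmas~\ref{l:boundary}, \ref{l:minimal} and \ref{l:bulk} make up the global method of \cite{BFM,ET}, and Lemma~\ref{l:steep} is the $BD$ counterpart of \cite[Lemma~3.11]{BFM}. Upper bounds by mollification are classical (see \cite{ADM,FM}). The inequality \eqref{e:slope} is a known property of rank-one convex functions, used by Kirchheim and Kristensen \cite{KK}, and perturbing a large rank-one matrix as in \eqref{e:idea} is in the spirit of their work. Their convexity theorem provides lower bounds at singular points when an integral functional is relaxed (see \cite{ADPR}); it is not used here. What we add is the use of the competitor \eqref{e:idea} for an abstract functional, together with the estimates on its energy.

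The paper is organized as follows. The result is stated in Section~\ref{s:main}. Section~\ref{s:prel} lists the quoted facts and proves the two basic lemmas on the cell problem. In Section~\ref{s:moll} we choose the cubes and the mollifications, and in Section~\ref{s:proof} we prove the theorem. Section~\ref{s:comments} returns to the role of (H5).

\section{Main result}\label{s:main}

\subsection{Basic notation}
Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary, and let $\mathcal{O}(\Omega)$ be the family of its open subsets. The space $\MM$ of $n\times n$ matrices carries the Euclidean norm, and $\mat^{\sym}:=\frac12(\mat+\mat^t)$. For $a,b\in\R^n$ we set $(b\otimes a)y:=(a\cdot y)b$ and $a\odot b:=(b\otimes a)^{\sym}$.

Cubes are open and may have any orientation. For each $\nu\in\mathbb{S}^{n-1}$ we fix arbitrarily a unit cube $Q^\nu$ centered at the origin with two faces orthogonal to $\nu$, and we set $Q^\nu(x,r):=x+rQ^\nu$. We write $Q(x,r):=x+r(-\frac12,\frac12)^n$ for coordinate cubes and $B(x,r)$ for open balls. Affine and pure jump maps are denoted by
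\[
\ell_{x,\vv,\mat}(y):=\vv+\mat(y-x),\qquad
u_{\vv^-,\vv^+,\nu}(y):=\begin{cases}\vv^+&\text{if }y\cdot\nu\geq0,\\ \vv^-&\text{otherwise.}\end{cases}
\]
For $u\in BD(\Omega)$ we set
\[
\mu_u:=\L^n\res\Omega+|Eu|.
\]
The remaining notation on $BD$ is recalled in Section~\ref{ss:BD}.

\subsection{Framework and statement}
We consider the following conditions on a functional $\F:L^1(\Omega;\R^n)\times\mathcal{O}(\Omega)\to[0,+\infty]$. They are required for all $u\in BD(\Omega)$ and $A\in\mathcal{O}(\Omega)$, with a fixed constant $C_0>0$ and a fixed function $\Psi:[0,+\infty)\to[0,+\infty)$ such that $\Psi(t)\to\Psi(0)=0$ as $t\downarrow0$.
\begin{itemize}
\item[(H1)] $\F(\cdot,A)$ is lower semicontinuous for the strong convergence in $L^1(A;\R^n)$.
\item[(H2)] $C_0^{-1}|Eu|(A)\leq\F(u,A)\leq C_0\,\mu_u(A)$.
\item[(H3)] $\F(u,\cdot)$ extends to a Radon measure on $\Omega$, denoted by the same symbol.
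\item[(H4)] For all $\vv,\xi\in\R^n$ with $\xi+A\subset\Omega$,
\[
|\F(\vv+u(\cdot-\xi),\xi+A)-\F(u,A)|\leq\Psi(|\xi|+|\vv|)\,\mu_u(A).
\]
\item[(H5)] For all skew-symmetric $\LL\in\MM$ and all $x_0\in A$,
\[
|\F(u+\LL(\cdot-x_0),A)-\F(u,A)|\leq\Psi(|\LL|\operatorname{diam}A)\,\mu_u(A).
\]
\end{itemize}

\begin{remark}
By (H1), $\F(u,A)$ depends only on the restriction of $u$ to $A$. By outer regularity, (H2) extends to Borel sets, so that $\F(u,\cdot)\ll\mu_u$. The left hand sides in (H4) and (H5) never exceed $C_0\mu_u(A)$. Replacing $\Psi(t)$ with $\sup_{s\leq t}\min\{\Psi(s),C_0\}$, we thus assume that $\Psi$ is nondecreasing and bounded by $C_0$. For the same reason, (H4) is a restriction only for $\xi$ and $\vv$ close to the origin.
\end{remark}

For $u\in BD(\Omega)$ and a cube $Q\Subset\Omega$ define the cell problem
\[
\mm(u,Q):=\inf\big\{\F(v,Q):\,v\in BD(\Omega),\ v=u\text{ on }\partial Q\big\}.
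\]
Here and below, values on $\partial Q$ are inner traces. For $x\in\Omega$, $\vv,\vv^\pm\in\R^n$, $\mat\in\MM$ and $\nu\in\mathbb{S}^{n-1}$ set
\begin{align}
f(x,\vv,\mat)&:=\limsup_{r\to0}\frac{\mm(\ell_{x,\vv,\mat},Q(x,r))}{r^n},\label{e:f}\\
g(x,\vv^-,\vv^+,\nu)&:=\limsup_{r\to0}\frac{\mm(u_{\vv^-,\vv^+,\nu}(\cdot-x),Q^\nu(x,r))}{r^{n-1}},\label{e:g}\\
f^\infty(x,\vv,\mat)&:=\limsup_{t\to+\infty}\frac{f(x,\vv,t\mat)-f(x,\vv,0)}{t}.\label{e:finf}
\end{align}

\begin{theorem}\label{t:main}
Let $\F$ satisfy (H1)--(H4). Then, for all $(u,A)\in BD(\Omega)\times\mathcal{O}(\Omega)$,
\begin{align*}
\F(u,A)={}&\int_Af(x,u,\nabla u)\d x+\int_{J_u\cap A}g(x,u^-,u^+,\nu_u)\d\H^{n-1}\\
&+\int_Af^\infty\Big(x,u,\frac{\d E^cu}{\d|E^cu|}\Big)\d|E^cu|.
\end{align*}
If (H5) holds too, then $f(x,\vv,\mat)=f(x,\vv,\mat^{\sym})$, so that $\nabla u$ can be replaced by $e(u)$.
\end{theorem}

The statement under (H1)--(H5) is \cite[Theorem~2.3]{CFVG}. From now on (H1)--(H4) are in force. Unless otherwise stated, $C$ denotes a constant depending only on $n$ and $C_0$, which may change from line to line.

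\section{Preliminaries}\label{s:prel}

\subsection{Some results of measure theory}\label{ss:GMT}
Let $\mu$ be a finite positive Radon measure on $\Omega$. We use three standard facts (see \cite[Chapter~2]{AFP}, \cite[Chapter~1]{FL} and \cite{Morse}).
\begin{itemize}
\item[(M1)] \emph{Differentiation.} Let $\sigma$ be a finite, possibly vector valued, Radon measure, and let $h=\frac{\d\sigma}{\d\mu}$ be the density of its absolutely continuous part with respect to $\mu$. Then, for $\mu$-a.e.\ $x$, we have $|\sigma-h(x)\mu|(B(x,r))=o(\mu(B(x,r)))$ as $r\to0$. The same holds with $Q(x,r)$ in place of $B(x,r)$.
\item[(M2)] \emph{Densities on rectifiable sets.} Let $J$ be a countably $\H^{n-1}$-rectifiable Borel set with approximate normal $\nu$, and let $\mu\res J=h\,\H^{n-1}\res J$. Then $r^{1-n}\mu(Q^{\nu(x)}(x,r))\to h(x)$ for $\H^{n-1}$-a.e.\ $x\in J$.
\item[(M3)] \emph{Morse's covering theorem.} Suppose that each point of an arbitrary set $Z\subset\Omega$ is the center of arbitrarily small members of a family of cubes compactly contained in $\Omega$. Then countably many members have pairwise disjoint closures which cover $Z$ up to a $\mu$-null set.
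\end{itemize}

\subsection{Preliminaries on $BD$}\label{ss:BD}
For the next facts see \cite[Chapter~II]{Temam} and \cite{Bab}. Let $Q$ be a cube of side $r$ with outer normal $\nu_Q$. Every $z\in BD(Q)$ has a trace on $\partial Q$, and
\begin{gather}
\int_{\partial Q}|z|\d\H^{n-1}\leq \frac Cr\int_Q|z|\d x+C|Ez|(Q),\label{e:trace}\\
E(z\chi_Q)=Ez\res Q-z\odot\nu_Q\,\H^{n-1}\res\partial Q\qquad\text{in }\R^n.\label{e:glue}
\end{gather}
In particular $|Ez(Q)|\leq\int_{\partial Q}|z|\d\H^{n-1}$, and gluing maps with matching traces creates no strain on the interface. Traces converge in $L^1(\partial Q;\R^n)$ under strict convergence, that is, when $z_j\to z$ in $L^1(Q;\R^n)$ and $|Ez_j|(Q)\to|Ez|(Q)$. In a family of concentric homothetic cubes, the trace coincides with the restriction of $z$ for almost every side length. Finally, the Poincar\'e inequality
\begin{equation}\label{e:poincare}
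\int_Q|z-R|\d x\leq Cr|Ez|(Q)
\end{equation}
holds for some affine map $R$ with skew-symmetric gradient, and it holds with $R=0$ if $z$ has zero trace.

For $u\in BD(\Omega)$ we take the following from \cite{ACD}. The jump set $J_u$ is countably $\H^{n-1}$-rectifiable with normal $\nu_u$, and
\[
Eu=e(u)\L^n+E^su=e(u)\L^n+(u^+-u^-)\odot\nu_u\,\H^{n-1}\res J_u+E^cu,
\]
the three terms on the right being mutually singular. Moreover, as $r\to0$:
\begin{itemize}
\item[(F1)] For $\L^n$-a.e.\ $x$ there is a matrix $\nabla u(x)$, with symmetric part $e(u)(x)$, such that
\[
\int_{B(x,r)}|u-\ell_{x,u(x),\nabla u(x)}|\d y=o(r^{n+1}).
\]
\item[(F2)] For $x\in J_u$ we have $u^+(x)\neq u^-(x)$, and $u(x+r\,\cdot)\to u_{u^-(x),u^+(x),\nu_u(x)}$ in $L^1_{loc}$.
\item[(F3)] $|E^cu|$-a.e.\ $x$ is a Lebesgue point of $u$, with Lebesgue value denoted by $u(x)$, and satisfies
\[
r^{-n}\mu_u(B(x,r))\to+\infty,\qquad r^{1-n}\mu_u(B(x,r))\to0.
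\]
\end{itemize}
The last result we quote is due to De Philippis and Rindler.

\begin{theorem}[\cite{DPR16}]\label{t:DPR}
Let $u\in BD(\Omega)$. For $|E^su|$-a.e.\ $x$ there are $a\in\mathbb{S}^{n-1}$ and $b\in\R^n$ such that $\frac{\d Eu}{\d|Eu|}(x)=a\odot b$.
\end{theorem}

\subsection{On the cell problem}
The two lemmas of this section go back to \cite{BFM}. The first gives the cost of correcting a boundary datum.

\begin{lemma}\label{l:boundary}
For all $u,v\in BD(\Omega)$ and all cubes $Q\Subset\Omega$,
\begin{equation}\label{e:boundary}
\mm(u,Q)\leq\F(v,Q)+C\int_{\partial Q}|u-v|\d\H^{n-1}.
\end{equation}
Consequently, $|\mm(u,Q)-\mm(v,Q)|\leq C\int_{\partial Q}|u-v|\d\H^{n-1}$.
\end{lemma}

\begin{proof}
Let $x$ be the center of $Q$. Set $z:=v-u$ and $Q_\lambda:=x+\lambda(Q-x)$ for $\lambda\in(0,1)$. Testing $\mm(u,Q)$ with $u+z\chi_{Q_\lambda}$, we get from (H2) and \eqref{e:glue}
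\[
\mm(u,Q)\leq\F(v,Q)+C\mu_u(Q\setminus Q_\lambda)+C\int_{\partial Q_\lambda}|z|\d\H^{n-1}.
\]
As $\lambda\uparrow1$, the maps $z(x+\lambda(\cdot-x))$ converge to $z$ strictly in $BD(Q)$, and \eqref{e:boundary} follows. For the second claim, minimize over the maps with the same trace as $v$, and then exchange $u$ and $v$.
\end{proof}

The second lemma says that every map is almost minimal on small cubes.

\begin{lemma}\label{l:minimal}
Let $u\in BD(\Omega)$. For $\mu_u$-a.e.\ $x$, every sequence of cubes $Q_i$ centered at $x$, with sides tending to $0$ and $\mu_u(\partial Q_i)=0$, satisfies
\[
\F(u,Q_i)=\mm(u,Q_i)+o(\mu_u(Q_i)).
\]
\end{lemma}

\begin{proof}
Clearly $\mm\leq\F$. Fix $\eta>0$, and call a cube $Q\Subset\Omega$ bad if $\mu_u(\partial Q)=0$ and $\mm(u,Q)<\F(u,Q)-\eta\mu_u(Q)$. Let $\kappa$ be the outer $\mu_u$-measure of the set of points which are centers of arbitrarily small bad cubes. It suffices to show that $\kappa=0$.

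Given $\delta>0$, (M3) provides finitely many bad cubes $Q_j$, with disjoint closures and sides less than $\delta$, such that $\sum_j\mu_u(Q_j)\geq\kappa/2$. Choose $v_j$ with $v_j=u$ on $\partial Q_j$ and $\F(v_j,Q_j)<\F(u,Q_j)-\eta\mu_u(Q_j)$, and set $u_\delta:=u+\sum_j(v_j-u)\chi_{Q_j}$. By \eqref{e:glue}, $|Eu_\delta|(\partial Q_j)=0$ for all $j$, whence
\[
\F(u_\delta,\Omega)\leq\F(u,\Omega)-\eta\kappa/2.
\]
On the other hand, \eqref{e:poincare} and (H2) give
\[
\int_\Omega|u_\delta-u|\d x\leq C\delta\sum_j\big(|Ev_j|(Q_j)+|Eu|(Q_j)\big)\leq C\delta\,\F(u,\Omega).
\]
Letting $\delta\to0$ and using (H1), we find $\kappa=0$.
\end{proof}

\section{Mollification around Cantor points}\label{s:moll}

The next proposition takes the place of the analysis of blow-ups. It does not involve $\F$.

\begin{proposition}\label{p:moll}
Let $u\in BD(\Omega)$ and $\mu:=\mu_u$. For $|E^cu|$-a.e.\ $x_0$ we have $\PP:=\frac{\d E^cu}{\d|E^cu|}(x_0)=a\odot b$ with $|a|=1$, and the following holds for every fixed integer $k\geq2$. There are cubes $Q_i=Q^a(x_0,s_i)$ with $s_i\to0$ and $\mu(\partial Q_i)=0$, numbers $t_i>0$, maps $u_i\in C^\infty(\R^n;\R^n)$ and continuous functions $\gamma_i:Q_i\to[0,t_i]$ such that, with $M_i:=\mu(Q_i)$ and as $i\to\infty$,
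\begin{gather}
\mu(B(x_0,ns_i))\leq CM_i,\qquad t_i\to+\infty,\qquad t_is_i\to0,\qquad t_is_i^n=O(M_i),\label{e:scales}\\
\sup_{Q_i}|u_i-u(x_0)|\to0,\qquad\int_{Q_i}|e(u_i)-\gamma_i\PP|\d x=o(M_i),\label{e:inside}\\
\int_{\partial Q_i}|u-u_i|\d\H^{n-1}\leq\frac CkM_i,\qquad
\Big|\int_{Q_i}\gamma_i\d x-M_i\Big|\leq\frac CkM_i+o(M_i).\label{e:bdry}
\end{gather}
The constant $C$ depends only on $n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:DPR} and (M1), $|E^cu|$-a.e.\ $x_0$ satisfies (F3), $\PP=a\odot b$ with $|a|=|\PP|=1$, and
\begin{equation}\label{e:polar}
|Eu-\PP\mu|(B(x_0,r))=o(\mu(B(x_0,r))).
\end{equation}
The function $h(r):=r^{-n}\mu(B(x_0,r))$ diverges as $r\to0$. Hence there are $r_i\to0$ with $h(2nr_i)\leq h(r_i/2)$, since otherwise $j\mapsto h((4n)^{-j}r)$ would be decreasing for small $r$. The balls $B_i:=B(x_0,2nr_i)$ contain $Q^a(x_0,3r_i)$, lie in $\Omega$ for large $i$, and satisfy
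\begin{equation}\label{e:doubling}
\mu(B_i)\leq(4n)^n\mu(Q^a(x_0,r_i)).
\end{equation}
Fix an even function $\varphi\in C^\infty_c(B(0,1))$ with $\varphi\geq0$ and $\int\varphi\d x=1$. Set $\e_i:=r_i/k$, $\varphi_i:=\e_i^{-n}\varphi(\cdot/\e_i)$, and
\[
u_i:=(u\chi_\Omega)*\varphi_i,\qquad\gamma_i:=\mu*\varphi_i,\qquad t_i:=\|\varphi\|_\infty\,\e_i^{-n}\mu(B_i).
\]

To select $s_i$, divide $Q^a(x_0,2r_i)$ into $(2k)^n$ cubes $q$ of side $\e_i$. Let $q'\subset B_i$ be the concentric dilation of $q$ by the factor $3$, and let $R$ be the affine map given by \eqref{e:poincare} for $u$ on $q'$. Since $\varphi$ is even, $R*\varphi_i=R$, and therefore
\[
\int_q|u-u_i|\d x\leq2\int_{q'}|u-R|\d x\leq C\e_i|Eu|(q').
\]
Summing over $q$ and using Fubini's theorem, we get
\[
\int_{r_i}^{2r_i}\int_{\partial Q^a(x_0,s)}|u-u_i|\d\H^{n-1}\d s\leq2\int_{Q^a(x_0,2r_i)}|u-u_i|\d x\leq\frac Ck\,r_i\,\mu(B_i).
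\]
In view of \eqref{e:doubling}, there is $s_i\in(r_i,2r_i)$ such that $Q_i:=Q^a(x_0,s_i)$ satisfies $\mu(\partial Q_i)=0$ and the first inequality in \eqref{e:bdry}.

Now $M_i\leq\mu(B_i)\leq CM_i$, so \eqref{e:scales} follows from (F3). The $\e_i$-neighborhood of $Q_i$ lies in $B_i$. Hence $0\leq\gamma_i\leq t_i$ on $Q_i$, and
\[
\sup_{Q_i}|u_i-u(x_0)|\leq Ck^n\fint_{B_i}|u-u(x_0)|\d x,\qquad
\int_{Q_i}|e(u_i)-\gamma_i\PP|\d x\leq|Eu-\PP\mu|(B_i).
\]
By (F3) and \eqref{e:polar}, this proves \eqref{e:inside}. Finally, \eqref{e:polar} and \eqref{e:inside} give
\[
\Big(M_i-\int_{Q_i}\gamma_i\d x\Big)\PP=E(u-u_i)(Q_i)+o(M_i).
\]
As $|E(u-u_i)(Q_i)|\leq\int_{\partial Q_i}|u-u_i|\d\H^{n-1}$, the second inequality in \eqref{e:bdry} follows from the first.
\end{proof}

\section{Proof of the main result}\label{s:proof}

We begin with the volume and surface terms, which are obtained as in \cite{BFM,ET}.

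\begin{lemma}\label{l:bulk}
Let $u\in BD(\Omega)$. The absolutely continuous part of $\F(u,\cdot)$ with respect to $\L^n$ is $f(x,u,\nabla u)\L^n$, and $\F(u,\cdot)\res J_u=g(x,u^-,u^+,\nu_u)\H^{n-1}\res J_u$.
\end{lemma}

\begin{proof}
We treat both claims at once by setting, respectively,
\begin{align*}
&\sigma:=\L^n\res\Omega,&&d:=n,&&Q_r:=Q(x,r),&&\bar u:=\ell_{x,u(x),\nabla u(x)};\\
&\sigma:=\H^{n-1}\res J_u,&&d:=n-1,&&Q_r:=Q^{\nu_u(x)}(x,r),&&\bar u:=u_{u^-(x),u^+(x),\nu_u(x)}(\cdot-x).
\end{align*}
In both cases $\sigma\ll\mu_u$. By (M1) or (M2), for $\sigma$-a.e.\ $x$ we have $\mu_u(Q_r)=O(r^d)$, and $r^{-d}\F(u,Q_r)$ converges to the density $D(x)$ that we want to compute. Since $\mm\leq\F$, Lemma~\ref{l:minimal}, applied along radii with $\mu_u(\partial Q_r)=0$, yields
\[
D(x)=\limsup_{r\to0}r^{-d}\mm(u,Q_r).
\]
By Lemma~\ref{l:boundary} and the definitions \eqref{e:f} and \eqref{e:g}, it remains to check that $\int_{\partial Q_r}|u-\bar u|\d\H^{n-1}=o(r^d)$ for $\sigma$-a.e.\ $x$. In the first case this follows from \eqref{e:trace} and (F1), because $|E(u-\bar u)|(Q_r)=o(r^n)$ by (M1). In the second case, (F2) and (M2) show that $u(x+r\,\cdot)\to\bar u(x+\cdot)$ strictly in $BD(Q^{\nu_u(x)})$, so the traces converge.
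\end{proof}

In particular, $\F(w,A)=\int_Af(x,w,\nabla w)\d x$ for every Lipschitz map $w$.

\subsection{Preliminary lemmas}
By (H2), $\mm(\ell_{x,\vv,\mat},Q(x,r))\leq C(1+|\mat^{\sym}|)r^n$. Again by (H2), in this cell problem it is then enough to consider competitors $w$ with
\begin{equation}\label{e:competitors}
\mu_w(Q(x,r))\leq C(1+|\mat^{\sym}|)r^n.
\end{equation}
The first bound, Lemma~\ref{l:boundary}, and (H4) applied to these competitors give, respectively,
\begin{gather}
0\leq f(x,\vv,\mat)\leq C(1+|\mat^{\sym}|),\label{e:growth}\\
|f(x,\vv,\mat)-f(x,\vv,\mat')|\leq C|\mat-\mat'|,\label{e:lip}\\
|f(x,\vv,\mat)-f(x',\vv',\mat)|\leq C\Psi(|x-x'|+|\vv-\vv'|)(1+|\mat|).\label{e:cont}
\end{gather}
In particular $f$ is continuous. The next lemma bounds $f$ at matrices whose symmetric part is close to a nonnegative multiple of $a\odot b$, whatever their skew-symmetric part.

\begin{lemma}\label{l:rankone}
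For all $x\in\Omega$, $\vv,a,b\in\R^n$, $\mat\in\MM$ and $\tau\geq0$,
\begin{gather}
f^\infty(x,\vv,b\otimes a)=f^\infty(x,\vv,a\odot b),\label{e:equal}\\
f(x,\vv,\mat)\leq\tau f^\infty(x,\vv,a\odot b)+C\big(1+|\mat^{\sym}-\tau\,a\odot b|\big).\label{e:cone}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $a\neq0$. Set $\BB:=b\otimes a$ and $\ell:=\ell_{x,\vv,\mat}$. The Lipschitz maps $y\mapsto\ell(y)+j^{-1}\operatorname{dist}(j\,a\cdot y,\Z)\,b$ converge uniformly to $\ell$ as $j\to\infty$, and have gradients $\mat\pm\BB$ on alternating strips of equal width. By (H1), for every $A\in\mathcal{O}(\Omega)$,
\[
2\int_Af(y,\ell,\mat)\d y\leq\int_A\big(f(y,\ell,\mat+\BB)+f(y,\ell,\mat-\BB)\big)\d y.
\]
Since $f$ is continuous and $\mat,a,b$ are arbitrary, $f(x,\vv,\cdot)$ is convex along rank-one lines. We now omit $(x,\vv)$ from the notation. By \eqref{e:lip}, the convex function $t\mapsto f(\mat+t\BB)$ has slope $f^\infty(\BB)$ at $+\infty$. Together with \eqref{e:growth}, this gives
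\begin{equation}\label{e:slope}
f(\mat)\leq\tau f^\infty(\BB)+f(\mat-\tau\BB)\leq\tau f^\infty(\BB)+C\big(1+|\mat^{\sym}-\tau\,a\odot b|\big).
\end{equation}
Taking $\mat=\tau\,a\odot b$ and letting $\tau\to+\infty$, we get $f^\infty(a\odot b)\leq f^\infty(\BB)$. Conversely, convexity in the direction $\BB^t$ and \eqref{e:growth} give
\[
2f(\tau\BB)\leq f(\tau\BB+\tau\BB^t)+f(\tau\BB-\tau\BB^t)\leq f(2\tau\,a\odot b)+C,
\]
so that $f^\infty(\BB)\leq f^\infty(a\odot b)$. This proves \eqref{e:equal}, and \eqref{e:slope} becomes \eqref{e:cone}.
\end{proof}

Next we show that adding a small smooth map hardly affects the singular part of the energy, however large its gradient is.

\begin{lemma}\label{l:smooth}
Let $u\in BD(\Omega)$, $z\in C^1(\R^n;\R^n)$ and $w:=u+z$. Then, for all $A\in\mathcal{O}(\Omega)$,
\[
\F(w,A)\leq\int_Af(x,w,\nabla w)\d x+\F(u,A)+\Psi\big(\sup\nolimits_A|z|\big)|Eu|(A).
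\]
\end{lemma}

\begin{proof}
Let $\sigma:=|E^su|=|E^sw|$. By (H2) and Lemma~\ref{l:bulk},
\[
\F(w,A)=\int_Af(x,w,\nabla w)\d x+\int_A\frac{\d\F(w,\cdot)}{\d\sigma}\d\sigma.
\]
Write $Q_r:=Q(x,r)$. By (M1), for $\sigma$-a.e.\ $x$ we have $r^n=o(\sigma(Q_r))$, and both $\mu_u(Q_r)$ and $\mu_w(Q_r)$ equal $(1+o(1))\sigma(Q_r)$. Moreover, $\int_{\partial Q_r}|z-z(x)|\d\H^{n-1}=O(r^n)$. Along radii with $\mu_w(\partial Q_r)=0$, Lemma~\ref{l:minimal}, \eqref{e:boundary} and (H4) give in turn
\begin{align*}
\F(w,Q_r)&\leq\mm(w,Q_r)+o(\sigma(Q_r))\leq\F(u+z(x),Q_r)+o(\sigma(Q_r))\\
&\leq\F(u,Q_r)+\Psi(|z(x)|)\sigma(Q_r)+o(\sigma(Q_r)).
\end{align*}
Hence $\frac{\d\F(w,\cdot)}{\d\sigma}\leq\frac{\d\F(u,\cdot)}{\d\sigma}+\Psi(|z|)$ holds $\sigma$-a.e., and we conclude by integrating over $A$.
\end{proof}

The last lemma bounds the cell problem from below for steep rank-one affine data (cf.\ \cite[Lemma~3.11]{BFM}).

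\begin{lemma}\label{l:steep}
Let $x_0\in\Omega$, $\vv,b\in\R^n$, $a\in\mathbb{S}^{n-1}$, and set $\ell_t:=\ell_{x_0,\vv,t\,b\otimes a}$. If $Q_i=Q^a(x_0,s_i)$, $t_i\to+\infty$ and $t_is_i\to0$, then
\[
L:=\liminf_{i\to\infty}\frac{\mm(\ell_{t_i},Q_i)}{t_is_i^n}\geq f^\infty(x_0,\vv,b\otimes a).
\]
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $b$. By (H2), $L\leq C$. Passing to a subsequence, choose $w_i$ with $w_i=\ell_{t_i}$ on $\partial Q_i$ and $\F(w_i,Q_i)=(L+o(1))t_is_i^n$. By (H2), and by \eqref{e:poincare} applied to $w_i-\ell_{t_i}$,
\begin{equation}\label{e:wi}
\mu_{w_i}(Q_i)\leq Ct_is_i^n,\qquad\fint_{Q_i}|w_i-\vv|\d x\leq Ct_is_i.
\end{equation}

Fix $\lambda>0$. We approximate $\ell_\lambda$ by a staircase made of copies of $w_i$. Let $N_i:=\lfloor t_i/\lambda\rfloor$, and tile $\R^n$ with the cubes $\xi+Q_i$, where $\xi$ ranges over the lattice generated by the edges of $Q_i$. Thus $j:=a\cdot\xi/s_i$ is an integer. Call the cube $\xi+Q_i$ active if $N_i$ divides $j$. With $p:=\lfloor j/N_i\rfloor$, define on $\xi+Q_i$
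\[
v_i:=\begin{cases}w_i(\cdot-\xi)+p\,t_is_i\,b&\text{if the cube is active},\\
\vv+(p+\frac12)\,t_is_i\,b&\text{otherwise.}\end{cases}
\]
The map $\ell_{t_i}(y)$ depends only on $a\cdot y$, and it equals $\vv\pm\frac12t_is_ib$ on the two faces of $Q_i$ orthogonal to $a$. Hence the traces of $v_i$ match across all faces, so $v_i\in BD(\Omega)$ and $\F(v_i,\cdot)$ does not charge the faces. Moreover,
\begin{equation}\label{e:height}
|p\,t_is_i-\lambda\,a\cdot\xi|\leq t_is_i+|t_i/N_i-\lambda|\,|\xi|\to0
\end{equation}
uniformly for bounded $\xi$. By \eqref{e:wi} and \eqref{e:height}, $v_i\to\ell_\lambda$ in $L^1(\Omega;\R^n)$.

Let $U:=Q^a(x_0,\delta)\Subset\Omega$. Since $N_is_i\to0$, the number of active cubes meeting $U$ is
\[
(1+o(1))\frac{\delta^n}{N_is_i^n}=(1+o(1))\frac{\lambda\delta^n}{t_is_i^n}.
\]
For large $i$ these cubes lie in $\Omega$, and by \eqref{e:height} they satisfy $|\xi|+|p\,t_is_ib|\leq c\delta$ with $c:=\sqrt n+\lambda|b|$. By (H4) and \eqref{e:wi}, each of them carries energy at most $(L+C\Psi(c\delta)+o(1))t_is_i^n$. On the other cubes $v_i$ is constant, so together they contribute at most $C\delta^n$ to $\F(v_i,U)$. Thus (H1) gives
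\[
\fint_Uf(y,\ell_\lambda(y),\lambda\,b\otimes a)\d y=\frac{\F(\ell_\lambda,U)}{\delta^n}\leq\lambda\big(L+C\Psi(c\delta)\big)+C.
\]
Letting $\delta\to0$ we obtain $f(x_0,\vv,\lambda\,b\otimes a)\leq\lambda L+C$. It remains to divide by $\lambda$ and let $\lambda\to+\infty$.
\end{proof}

\subsection{Proof of the integral representation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $u\in BD(\Omega)$ and let $\mu:=\mu_u$. We have $\F(u,\cdot)\ll\mu$ and
\[
\mu=(1+|e(u)|)\L^n\res\Omega+|Eu|\res J_u+|E^cu|.
\]
By Lemma~\ref{l:bulk}, the representation formula follows once we show that, for $|E^cu|$-a.e.\ $x_0$, the numbers
\[
\theta:=\frac{\d\F(u,\cdot)}{\d\mu}(x_0)\qquad\text{and}\qquad H:=f^\infty(x_0,\vv_0,\PP)
\]
are equal, where $\vv_0:=u(x_0)$ and $\PP:=\frac{\d E^cu}{\d|E^cu|}(x_0)$. Note that $0\leq H\leq C$ by \eqref{e:growth}.

We may assume that (F3) and the conclusions of Lemma~\ref{l:minimal} and Proposition~\ref{p:moll} hold at $x_0$, with $\PP=a\odot b$. By (M1) we may also assume that
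\[
|\F(u,\cdot)-\theta\mu|(B(x_0,r))+\int_{B(x_0,r)}(1+|e(u)|)\d x=o(\mu(B(x_0,r))).
\]
Fix $k\geq2$, and let $Q_i$, $s_i$, $t_i$, $u_i$, $\gamma_i$, $M_i$ be given by Proposition~\ref{p:moll}. All the limits below are taken as $i\to\infty$ with $k$ fixed. Since $Q_i\subset B(x_0,ns_i)$, the first bound in \eqref{e:scales} gives
\begin{equation}\label{e:theta}
\F(u,Q_i)=\theta M_i+o(M_i),\qquad\int_{Q_i}(1+|e(u)|)\d x=o(M_i).
\end{equation}

\smallskip
\noindent\textbf{Step 1:} \textit{A bound on the volume energy.}
Suppose that $w_i\in BD(\Omega)$ and continuous functions $\tau_i:Q_i\to[0,t_i]$ satisfy
\begin{equation}\label{e:hyp}
\fint_{Q_i}|w_i-\vv_0|\d x\to0,\qquad\int_{Q_i}|e(w_i)-\tau_i\PP|\d x=o(M_i).
\end{equation}
We claim that
\begin{equation}\label{e:volume}
\int_{Q_i}f(x,w_i,\nabla w_i)\d x\leq H\int_{Q_i}\tau_i\d x+o(M_i).
\end{equation}
Indeed, \eqref{e:cont} implies $f^\infty(x,\vv,\PP)\leq H+C\Psi(|x-x_0|+|\vv-\vv_0|)$. So, by \eqref{e:cone}, a.e.\ in $Q_i$
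\[
f(x,w_i,\nabla w_i)\leq H\tau_i+Ct_i\Psi(|x-x_0|+|w_i-\vv_0|)+C\big(1+|e(w_i)-\tau_i\PP|\big).
\]
Since $\Psi$ is bounded and continuous at $0$, the mean of $\Psi(|x-x_0|+|w_i-\vv_0|)$ on $Q_i$ tends to $0$ by \eqref{e:hyp}. The integral of the second term is thus $o(t_is_i^n)$, which is $o(M_i)$ by \eqref{e:scales}. The integral of the third term is $o(M_i)$ by \eqref{e:theta} and \eqref{e:hyp}. This proves \eqref{e:volume}.

\smallskip
\noindent\textbf{Step 2:} \textit{$\theta\leq H+C/k$.}
By \eqref{e:inside}, Step~1 applies to $w_i=u_i$ and $\tau_i=\gamma_i$. Using Lemma~\ref{l:minimal}, \eqref{e:boundary}, \eqref{e:volume} and both inequalities in \eqref{e:bdry}, we get
\[
\F(u,Q_i)=\mm(u,Q_i)+o(M_i)\leq\F(u_i,Q_i)+\frac CkM_i+o(M_i)\leq HM_i+\frac CkM_i+o(M_i).
\]
The claim follows from \eqref{e:theta}.

\smallskip
\noindent\textbf{Step 3:} \textit{$H\leq\theta+C/k$.}
Set
\[
\ell_i:=\ell_{x_0,\vv_0,t_i\,b\otimes a},\qquad z_i:=\ell_i-u_i,\qquad w_i:=u+z_i.
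\]
The maps $z_i$ are smooth, and $\sup_{Q_i}|z_i|\to0$ by \eqref{e:inside} and because $t_is_i\to0$. Moreover,
\[
e(w_i)-(t_i-\gamma_i)\PP=e(u)-\big(e(u_i)-\gamma_i\PP\big).
\]
By (F3), \eqref{e:inside} and \eqref{e:theta}, condition \eqref{e:hyp} holds with $\tau_i:=t_i-\gamma_i$, which takes values in $[0,t_i]$. Lemma~\ref{l:smooth}, \eqref{e:volume} and \eqref{e:theta} then yield
\[
\F(w_i,Q_i)\leq Ht_is_i^n-H\int_{Q_i}\gamma_i\d x+\theta M_i+o(M_i).
\]
On the other hand, Lemma~\ref{l:steep}, \eqref{e:equal} and \eqref{e:scales} give the first inequality below. The second comes from \eqref{e:boundary} and \eqref{e:bdry}, since $w_i-\ell_i=u-u_i$:
\[
Ht_is_i^n\leq\mm(\ell_i,Q_i)+o(M_i)\leq\F(w_i,Q_i)+\frac CkM_i+o(M_i).
\]
We combine the last two displays and cancel $Ht_is_i^n$. By the second inequality in \eqref{e:bdry}, what remains is
\[
HM_i\leq\theta M_i+\frac CkM_i+o(M_i),
\]
which proves the claim.

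\smallskip
\noindent\textbf{Step 4:} \textit{Conclusion.}
The constant $C$ in Steps~2 and 3 does not depend on $k$. Hence $\theta=H$, and the representation formula is proved.

Assume finally (H5), and let $\LL:=\mat-\mat^{\sym}$. The map $w\mapsto w+\LL(\cdot-x)$ is a bijection from the competitors for $\mm(\ell_{x,\vv,\mat^{\sym}},Q(x,r))$ onto those for $\mm(\ell_{x,\vv,\mat},Q(x,r))$, and it preserves \eqref{e:competitors}. By (H5), the two infima differ by at most $C\Psi(\sqrt n\,|\LL|\,r)(1+|\mat^{\sym}|)r^n=o(r^n)$. Therefore $f(x,\vv,\mat)=f(x,\vv,\mat^{\sym})$.
\end{proof}

\section{Comments on the continuity under infinitesimal rotations}\label{s:comments}

Assumption (H5) has been used only in the last paragraph of the proof, and it does not follow from (H1)--(H4). Indeed, \cite[Section~7]{CFVG} exhibits a positively one-homogeneous quasiconvex function $f_0$ on $\mathbb{M}^{2\times2}$ which is comparable to $|\mat^{\sym}|$ but is not a function of $\mat^{\sym}$. It is observed there that the $L^1$ relaxation of $\int f_0(\nabla u)\d x$ satisfies (H1)--(H4), violates (H5) and has volume density $f_0$, while its Cantor term on $BD\setminus BV$ is left undetermined. By Theorem~\ref{t:main}, that term is
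\[
\int_Af_0\Big(\frac{\d E^cu}{\d|E^cu|}\Big)\d|E^cu|.
\]
For $u\in BV$ the known formula involves instead the polar of $D^cu$, which has rank one, and the two expressions agree by \eqref{e:equal}. Thus the volume density may depend on the skew-symmetric part of the gradient, but the Cantor term is always determined by $x$, $u$ and $E^cu$.

\end{document}
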